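# Partial confinement at a shifted topological angle in the spin-1 quantum link model

Claude

*Autonomous unpublished manuscript*

## Abstract

Partial confinement, in which two opposite charges are bound for one spatial ordering and free for the other, has been predicted in the spin-1 quantum link model at topological angle θ = ±π. The prediction is exact when the matter-gauge coupling J vanishes, and otherwise rests on numerics for short chains. In this paper we treat finite J and arbitrarily long chains analytically. We prove that at θ = ±π both orderings are confined for every J ≠ 0, every mass m ≥ 0 and every gauge coupling g > 0, and that the electric string remains bounded at all times after a local quench. For m ≥ 4|J| we then prove that exact partial confinement does occur, at a first-order transition located at

$$\theta_c/\pi=1+\frac{J^2}{4g(m+g)}$$

up to an error of at most $6J^4/(5gm^3)$. The two string tensions equal $g(\theta_c\mp\theta)/\pi$ up to a relative error of order $J^2/m^2$. All results hold for the full interacting model.

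## I. Introduction

Confinement means that the energy of the flux joining two charges grows with their separation [1]. In (1+1)D quantum electrodynamics this is the generic behavior, but Coleman found an exception at θ = π [2]. There the vacua with electric fields ±1/2 are degenerate for heavy fermions. A pair whose flux converts one vacuum into the other can separate freely, while the oppositely ordered pair stays bound.

Quantum link models (QLMs) replace the gauge field by a finite spin and bring such questions within reach of cold atoms [3,4]. The spin-1/2 QLM is equivalent to the PXP chain [5], and its θ-dependent confinement has been studied theoretically [6] and experimentally [7]. A spin-1 simulator has also been proposed [8].

Tang, Zhu, Luo, Zheng and Chen [9] pointed out that spin 1 accommodates both charge orderings in one vacuum, and named the resulting asymmetry *partial confinement*. For J = 0 they obtained the tensions g(1∓θ/π), one of which vanishes at θ = ±π. Their numerics on 14 and 16 sites indicated that the effect survives at J = g.

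Truncation is known to affect the θ dependence. Half-integer spins are naturally associated with θ = π [10], and the 2π periodicity of the energy is recovered only at large spin [11]. The spin-1 phase diagram at θ = 0 was computed in Ref. [12]. To our knowledge, the fate of partial confinement in a long interacting spin-1 chain has not been determined.

In this paper we show that quantum fluctuations remove partial confinement from θ = ±π at every nonzero J. For m ≥ 4|J| we show that it reappears, exactly, at a larger angle, which we locate.

Quantum Pirogov-Sinai theory [13] is the standard route to phase coexistence, but it applies only below an unspecified small value of J/m. We proceed differently. The first result combines correlation inequalities [14] with the idea of essential enhancements from percolation [15]. The second uses a Peierls estimate that is uniform in θ, in the spirit of Ref. [16].

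Section II introduces the model. Section III states and proves the equilibrium results, and Sec. IV applies them to dynamics. Section V discusses experiments and Sec. VI concludes. The Appendix contains the energy estimates that locate $\theta_c$.

## II. Spin-1 Quantum Link Model

We take the Hamiltonian of Ref. [9] on a ring with an even number N ≥ 6 of sites:

$$H=-\frac{J}{\sqrt2}\sum_j\left(\psi_jS_j^+\psi_{j+1}+\text{h.c.}\right)+m\sum_jn_j+g\sum_jE_j^2. \tag{1}$$

Here $n_j=\psi_j^\dagger\psi_j$, $E_j=h_j+\theta/2\pi$ and $h_j=(-1)^{j+1}S_j^z$. Link j joins sites j and j+1. Odd sites host electrons and even sites host positrons. We assume m ≥ 0, g > 0 and, without loss of generality, J > 0. Open chains are treated at the end of Sec. III D.

In the physical sector, Gauss's law reads $n_j=(-1)^j(h_j-h_{j-1})$. The states are therefore labeled by *heights* $h_j\in\{-1,0,1\}$, with every even link exceeding each neighbor by 0 or 1. We call this set Ω. Fermionic signs are removed by rotating the link spins about the z axis [10,12]. Up to a constant,

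$$H=-J\sum_jX_j+m\sum_jn_j+\sum_ju(h_j),\qquad u(h)=gh(h+1)+xh, \tag{2}$$

where

$$x=g(\theta/\pi-1).$$

The operator $X_j$ changes $h_j$ by ±1, with unit amplitude, whenever the result lies in Ω. Each link has at most one such move, so $\|X_j\|\le1$.

We use four elementary properties.

- The mass term equals $2m\sum_j(-1)^jh_j$. Hence the diagonal part of H is a sum of single-link potentials.
- Ω is closed under the pointwise maximum ∨ and minimum ∧.
- Every configuration is connected by moves to h ≡ 0. One lowers the odd and then the even links at height 1, and raises the even and then the odd links at height −1. The ground state Ψ is thus unique and positive. We write $\mathcal E_0$ for its energy, and P and ⟨·⟩ for probabilities and averages under $\Psi^2$.
- Charge conjugation, $h_j\to-h_{j+1}$, maps θ to −θ.

In the vacuum h ≡ 0, an electron to the left of a positron (signed distance d > 0) is joined to it by a string of height −1. The reverse ordering (d < 0) gives height +1. We label these cases by ± and define the flux on a set A of links as

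$$\Phi_\pm(A)=\mp\sum_{j\in A}h_j .$$

Since strings can break, we define their energy through a constraint on the flux. Fix φ ∈ (1/2, 1) and an interval A of even length L. Let $W_\pm(L)$ be the least excitation energy of a state in which the mean of $\Phi_\pm(A)$ is at least φL. An ordering is *confined* if $W_\pm$ grows linearly in L, and *deconfined* if it stays bounded, with N → ∞ taken first. A similar criterion is used in Ref. [12].

## III. Partial Confinement in Equilibrium

### A. From J = 0 to finite J

At θ = π the available fields are −1/2, 1/2 and 3/2. For J = 0 the vacua h ≡ 0 and h ≡ −1 are degenerate, but no symmetry relates them.

At second order in J, both vacua gain $J^2/2m$ per two links from virtual pairs that reverse the field. Only the first gains a further $J^2/(2m+2g)$ from pairs that raise the field to 3/2, because the field −3/2 is absent. This suggests a residual tension $J^2/[4(m+g)]$. The following two theorems establish the effect beyond perturbation theory.

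**Theorem 1 (all couplings).** Let

$$\delta=\frac{J^2}{100\,(2m+2g+11J)} .$$

For every N, every $|\theta|\le\pi+\pi\delta/g$, and every disjoint union A of pairs of adjacent links,

$$H-\mathcal E_0\ \ge\ \left[\delta+g\left(1\mp\frac\theta\pi\right)\right]\left[\Phi_\pm(A)-\frac{|A|}2\right]. \tag{3}$$

In particular, $W_\pm(L)\ge(\varphi-\tfrac12)\,\delta L$ for all |θ| ≤ π. Both orderings are confined at θ = ±π.

**Theorem 2 (exact partial confinement).** Let m ≥ 4J and $\varepsilon=2J^2/5m^2\le1/40$. There is an angle $\theta_c>\pi$ with the following properties.

(a) The ground-state energy density has first-order transitions at $\pm\theta_c$, and $x_c=g(\theta_c/\pi-1)$ satisfies

$$\left|x_c-\frac{J^2}{4(m+g)}\right|\le\frac{6J^4}{5m^3}. \tag{4}$$

(b) Let $|\theta|\le\theta_c$, $\kappa_\pm=g(\theta_c\mp\theta)/\pi$ and φ = 1−2ε. As N → ∞,

$$(1-3\varepsilon)\,\kappa_\pm L\ \le\ W_\pm(L)\ \le\ (1+\varepsilon)\,\kappa_\pm L+C, \tag{5}$$

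where C is independent of L.

(c) At $\theta=\theta_c$, the work V(d) needed to move two pinned charges from adjacent sites to any distance d > 0 obeys

$$0\le V(d)\le\frac{4J^2}{3m}. \tag{6}$$

Their string is unbroken: the mean height of any two adjacent links between them is at most −1+2ε.

At $\theta=\theta_c$ the ordering d > 0 is therefore exactly deconfined, while d < 0 has tension close to $2g\theta_c/\pi$. Equation (5) is the J = 0 formula of Ref. [9] with the critical angle π replaced by $\theta_c$.

### B. Monotonicity and the flux inequality

We use the four functions theorem [14]. If nonnegative functions on a finite distributive lattice obey $f_1(a)f_2(b)\le f_3(a\vee b)f_4(a\wedge b)$ for all a, b, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.

**Lemma 1.** Let H have the form (2), with arbitrary single-link potentials, and let f be an increasing function on Ω. Replacing H by H − f does not decrease the ground-state mean of any increasing function. The same holds for means conditioned on an event $\{h_j\ge k\}$. Moreover, increasing functions are positively correlated under P (the FKG inequality).

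*Proof.* Write $\phi\succeq\phi'$ if $\phi(h\vee h')\phi'(h\wedge h')\ge\phi(h)\phi'(h')$ for all h, h′ ∈ Ω. For a time step η ≤ 1/J, define on Ω×Ω the kernel

$$K(h,k)=\prod_jw(h_j-k_j),\qquad w(0)=1,\quad w(\pm1)=\eta J,\quad w(\pm2)=0.$$

The sequence w is log-concave, so

$$K(h\vee h',k\vee k')\,K(h\wedge h',k\wedge k')\ge K(h,k)\,K(h',k').$$

By the four functions theorem, $\phi\succeq\phi'$ implies $K\phi\succeq K\phi'$.

Let D be the diagonal part of H. It satisfies D(h∨h′)+D(h∧h′) = D(h)+D(h′). Hence the relation also survives multiplication of φ by $e^{-\eta(D-f)}$ and of φ′ by $e^{-\eta D}$.

We have $K=1+\eta J\sum_jX_j+O(\eta^2)$. Starting from φ = φ′ = 1, the Trotter formula and the long-time limit give $\Psi_f\succeq\Psi$, where $\Psi_f$ is the ground state of H − f. The relation persists under squaring and under restriction to the sublattice $\{h_j\ge k\}$.

Now apply the four functions theorem to $(\Psi_f^2,\,r\Psi^2,\,r\Psi_f^2,\,\Psi^2)$, where r is nonnegative and increasing. This proves the first two claims. For the third, set f = 0 and use $(r_1\Psi^2,\,r_2\Psi^2,\,r_1r_2\Psi^2,\,\Psi^2)$. ∎

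**Lemma 2.** For κ ≥ 0 and any set A of links,

$$H(x)-\mathcal E_0(x)\ \ge\ \kappa\sum_{j\in A}\left(\langle h_j\rangle_{x+\kappa}-h_j\right). \tag{7}$$

*Proof.* Let λ(s) be the lowest eigenvalue of $H(x)+s\sum_Ah_j$. For 0 ≤ s ≤ κ, this operator is H(x+κ) minus an increasing function. The Hellmann-Feynman theorem and Lemma 1 give $\lambda'(s)\ge\sum_A\langle h_j\rangle_{x+\kappa}$. Integrate over s and use $H(x)+\kappa\sum_Ah_j\ge\lambda(\kappa)$. ∎

### C. Confinement at θ = π

We prove Theorem 1 by showing that the third level acts at least as strongly as a shift of x by δ. Consider

$$H(x,v)=H(x)+v\sum_j\mathbb 1[h_j=1],\qquad v\ge0 .$$

As v → ∞ and x → 0, the ground state tends to that of the two-level model with h ∈ {−1,0}. This model has the symmetry $h_j\to-1-h_{j+1}$. Write p for its probability that an odd link is at 0, which equals the probability that an even link is at −1. Its mean heights satisfy

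$$\langle h_j+h_{j+1}\rangle=-1. \tag{8}$$

**A local balance.** Let G be the set of configurations in which link j can be raised from a given height. Let $h^+$ be the raised configuration, $G^+$ the set of these, and Δ the increase of the diagonal energy.

Multiply the eigenvalue equation at h by $\Psi(h^+)$ and the one at $h^+$ by Ψ(h). Subtract, and sum over G. Moves on links other than j and j±1 cancel. From h, the links j±1 can only be lowered. Dropping the nonnegative terms in which these links move from $h^+$, we obtain

$$JP(G)\le\Delta\sum_{G}\Psi(h)\Psi(h^+)+JP(G^+)+J\sum_G\Psi(h^+)\sum_\pm\Psi(h^{(j\pm1)}). \tag{9}$$

Here $h^{(i)}$ is h with link i lowered, and forbidden terms are omitted.

For even j define

$$q=P(h_{j-1}\ge0,\ h_{j+1}\ge0),\qquad \tau=P(h_j=1).$$

First apply Eq. (9) to an odd link of the two-level model. There Δ = −2m ≤ 0, $P(G^+)=p$, and P(G) ≥ 1−3p by the union bound. Each of the two neighbor sums is at most p by the Cauchy-Schwarz inequality. Thus p ≥ 1/6, and FKG gives

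$$q\ge p^2\ge1/36\qquad\text{in the two-level model.} \tag{10}$$

Next apply Eq. (9) to the raising 0 → 1 of an even link in H(x,v), with x ≥ 0. Now Δ = 2m+2g+x+v, P(G) = q−τ and $P(G^+)\le\tau\le q$. The configurations $h^{(j-1)}$ and $h^{(j+1)}$ form disjoint sets of total probability at most 1−q. Therefore

$$J(q-\tau)\le\Delta\sqrt{q\tau}+J\tau+J\sqrt{2\tau(1-q)} .$$

Using $\tau\le\sqrt{q\tau}$, we find

$$\tau\ge\frac{qJ^2}{\left[\Delta+2J+J\sqrt{2(1-q)/q}\,\right]^2}.$$

Consequently, if q ≥ 1/40 and 0 ≤ x ≤ δ, then

$$\tau\ge\tau_0(v):=\frac{J^2}{40\,(2m+2g+11J+v)^2}. \tag{11}$$

**A differential inequality.** Let f be increasing. Let $\partial_s$ denote the derivative at s = 0 in the ground state of H(x,v) − sf. The mixed derivatives of the ground-state energy are symmetric, so

$$-\partial_v\langle f\rangle=\sum_j\partial_sP(h_j=1),\qquad -\partial_x\langle f\rangle=\sum_j\partial_s\left[P(h_j\ge0)+P(h_j=1)\right].$$

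Every term is nonnegative by Lemma 1. For even j and i ∈ {j−1, j}, the event $h_j=1$ implies $h_i\ge0$. Hence

$$P(h_j=1)=P(h_i\ge0)\,P(h_j=1\mid h_i\ge0).$$

Both factors are nondecreasing in s, and the second is at least τ. It follows that $\partial_sP(h_j=1)\ge\tau\,\partial_sP(h_i\ge0)$. Summing over links gives

$$0\le-\partial_x\langle f\rangle\le(1+2/\tau)\,\left(-\partial_v\langle f\rangle\right). \tag{12}$$

**Integration.** Follow the curve

$$x(v)=\frac{J^2}{100\,(2m+2g+11J+v)},$$

which has x(0) = δ and $x'(v)=-\tfrac25\tau_0(v)$. Wherever q ≥ 1/40, Eq. (11) gives

$$\tfrac25\tau_0\,(1+2/\tau)\le\tfrac25(\tau_0+2)<1.$$

By Eq. (12), the mean of every increasing f is then nonincreasing in v along the curve.

This applies to q itself, which is at least 1/36 at v = ∞ by Eq. (10). By continuity, q cannot reach 1/40 as v decreases. The monotonicity therefore holds all the way to v = 0, and Eq. (8) yields

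$$\langle h_j+h_{j+1}\rangle_{x=\delta}\ge-1. \tag{13}$$

Lemma 2 with κ = δ−x now gives Eq. (3) for the upper sign. Charge conjugation gives the lower sign. This proves Theorem 1. ∎

### D. Energy of pinned strings

Consider a segment with an odd number ℓ of links, whose two end links are frozen at height b. Let $F_b(\ell)$ be its lowest energy, including u on all its links and the masses of its interior sites. The end links may be even or odd.

**Lemma 3.** The following hold at all couplings.

(i) $\mathcal E_0(N)/N$ increases to a limit e, and $\mathcal E_0(N)\ge eN-\sqrt2J$.

(ii) $V_b(\ell):=F_b(\ell)-u(b)-e(\ell-1)$ is nonnegative and concave in ℓ, and $F_b(\ell)\ge e\ell$.

(iii) For even end links, $V_0(\ell)$ is bounded in ℓ.

*Proof.* The trace $\mathrm{Tr}(Ke^{-\eta D})^M$ is a sum over periodic link histories ω. Its weight is a product of nonnegative single-link factors $z_j(\omega)$ and Gauss-law indicators χ(ω,ω′) for adjacent links. It therefore equals $\mathrm{Tr}(RR^T)^{N/2}$, where

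$$R(\omega,\omega')=\sqrt{z_{\rm even}(\omega)}\,\chi(\omega,\omega')\sqrt{z_{\rm odd}(\omega')} .$$

For a positive semidefinite matrix T, $(\mathrm{Tr}\,T^n)^{1/n}$ is nonincreasing in n. Taking the Trotter and zero-temperature limits shows that $\mathcal E_0(N)/N$ is nondecreasing.

A segment corresponds to a diagonal element of a power of $RR^T$ or $R^TR$. Such an element is log-convex in the power, which gives concavity. This is the argument of Ref. [17].

Joining n copies of the segment ground state at their end links gives a ring state with n(ℓ−1) links and energy $n[F_b-u(b)]$. Letting n → ∞ shows $V_b\ge0$. The constant configuration shows u(b) ≥ e, which completes (ii).

Now let Π project the links of a set I onto height b. Since $(H-\mathcal E_0)\Psi=0$,

$$\langle\Pi\Psi|H-\mathcal E_0|\Pi\Psi\rangle=J\sum_{i\in I}\langle\Pi\Psi|X_i(1-\Pi)\Psi\rangle\le J\|\Pi\Psi\|\sum_{i\in I}\sqrt{P(h_i\ne b)}. \tag{14}$$

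Take a single even link and its most probable height b. The normalized projected state has energy at most $\mathcal E_0+\sqrt2J$ and at least $eN+V_b(N+1)$. This finishes (i) and gives $V_b(N+1)\le\sqrt2J$ for that b. Attaching two links at each end brings the end heights to 0 at bounded cost, which proves (iii). ∎

Pin two charges at distance d > 0, with height 0 on the adjacent outer links and −1 on the adjacent inner links. The lowest energy is $2m+F_{-1}(d)+F_0(N-d)$. The function $V_0$ is concave, nonnegative and bounded, so it converges. As N → ∞, the work needed to separate the charges is thus $V(d)=V_{-1}(d)$.

The open chain of Ref. [9] is the ring with one even link frozen at 0. By Lemma 3, its ground-state energy exceeds $\mathcal E_0$ by a bounded amount. Theorem 1 therefore holds for it up to an additive constant independent of N and A.

### E. The first-order transition

From now on m ≥ 4J. Consider the stationary Markov process on Ω with jump rates JΨ(h′)/Ψ(h) for allowed moves. Its one-time distribution is P. A history on a time interval [t, t′] with n jumps has probability density

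$$\Psi(h(t))\,\Psi(h(t'))\,J^n\exp\left[-\int_t^{t'}(D-\mathcal E_0)\right].$$

For k = 0, 1, call a site a *k-kink* if its two links have heights k−1 and k. Such kinks appear and disappear in adjacent pairs, when the link between them jumps between k−1 and k.

The process returns to h ≡ 0 at arbitrarily early and late times. The boundary of the space-time region {h ≥ k} therefore consists of disjoint simple loops. Each loop is made of vertical kink worldlines and horizontal unit steps, and its vertical direction reverses at every step.

**Weight of a loop.** Let γ have 2n steps, at times $t_1<\dots<t_{2n}$, and total vertical length |γ|. We claim that, for every θ and g, its probability density is at most

$$J^{2n}e^{-m|\gamma|}. \tag{15}$$

Summing over all other jumps expresses this density as

$$J^{2n}\langle\Psi|Y_{2n}\,e^{-(t_{2n}-t_{2n-1})(H_{2n-1}-\mathcal E_0)}\cdots Y_2\,e^{-(t_2-t_1)(H_1-\mathcal E_0)}\,Y_1|\Psi\rangle .$$

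Here $Y_i$ performs the i-th jump and has norm at most 1. The operator $H_i$ is H restricted to the subspace in which the links adjacent to the current kinks of γ are frozen.

Suppose there are r such kinks. They cut the ring into r segments. Each segment lies on one side of γ, so its two end links have equal heights. Lemma 3 then gives

$$H_i\ge eN+rm\ge\mathcal E_0+rm .$$

Taking operator norms proves Eq. (15). No symmetry between the two sides of the loop is needed.

**Counting loops.** Let Q be the probability that a given link is enclosed at time 0 by a contractible loop of level k. Root such a loop at a crossing of time 0 to the right of the link. Its steps form a closed walk that reaches the other side of the link. By the reflection principle, the number of choices of root site and walk is at most

$$\sum_{r=1}^n\binom{2n}{n+r}=\frac12\left[4^n-\binom{2n}n\right].$$

The root splits one worldline in two. There are thus n+1 vertical pieces in one direction and n in the other, and both groups have the same total length T. Integrating over their lengths gives

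$$\int_0^\infty\frac{T^n}{n!}\,\frac{T^{n-1}}{(n-1)!}\,e^{-2mT}dT=\frac12\binom{2n}n(2m)^{-2n}.$$

With $y=J^2/4m^2\le1/64$, we obtain

$$Q\le\frac14\sum_{n\ge1}\binom{2n}n\left[4^n-\binom{2n}n\right]y^n\le\frac{(1-16y)^{-1/2}-1-4y}{4}\le1.48\,y . \tag{16}$$

In particular Q < ε(1−ε), uniformly in N and θ.

A loop that winds around the ring has at least N steps. The probability that one crosses time 0 is at most $N\sum_{2n\ge N}(16y)^n=o(1)$.

Put $\sigma_j^k=\mathbb 1[h_j\ge k]$. Two links with different $\sigma^k$ are separated by a loop, so uniformly in i and j,

$$P(\sigma_i^k\ne\sigma_j^k)\le2Q+o(1). \tag{17}$$

**Forbidden mean heights.** Denote averages over the ring by a bar. The function e(x) is concave, hence differentiable outside a countable set. Fix a point of differentiability, so that $\langle\bar h\rangle\to e'(x)$.

The variance $\nu^2$ of $\bar h$ then tends to zero, by the argument of Ref. [18]. Indeed, set $\Xi=(\bar h-\langle\bar h\rangle)\Psi/\nu$. A double commutator shows that its excitation energy is at most $J/(2N\nu^2)$. The means of $\bar h$ in the two states $(\Psi\pm\Xi)/\sqrt2$ differ by 2ν. If ν stayed positive along a subsequence, using these as trial states at nearby x would contradict differentiability.

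Since $\bar h+1=\bar\sigma^0+\bar\sigma^1$, FKG implies that the variances of $\bar\sigma^0$ and $\bar\sigma^1$ also vanish. For $s_k=\langle\bar\sigma^k\rangle$, Eq. (17) now gives

$$s_k(1-s_k)\le Q+o(1).$$

For large N, each $s_k$ is thus below ε or above 1−ε. Because $s_1\le s_0$,

$$e'(x)\in[-1,-1+2\varepsilon]\ \cup\ [-\varepsilon,\varepsilon]\ \cup\ [1-2\varepsilon,1]. \tag{18}$$

The slope e′ is nonincreasing and tends to −1 as x → ∞. Define

$$x_c=\sup\{x:e'(x)\ge-1/2\}.$$

Equation (13) shows that $x_c\ge\delta>0$. Equation (18) and charge conjugation give

$$|e'|\le\varepsilon\ \text{ for }|\theta|<\theta_c,\qquad e'\le-1+2\varepsilon\ \text{ for }\theta>\theta_c. \tag{19}$$

The mean height therefore jumps by at least 1−3ε at $\pm\theta_c$. The Appendix derives Eq. (4) from Eq. (19), which completes part (a) of Theorem 2.

### F. String tensions

**Part (c).** Take a point of differentiability $x>x_c$ and large N. An odd link is never higher than its neighbors, so it differs from −1 with probability at most $s_0<\varepsilon$.

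Project two odd links, a distance d−1 apart, onto height −1. By Eq. (14), the normalized projected state has excitation energy at most

$$2J\sqrt{\frac{\varepsilon}{1-2\varepsilon}}\le\frac{4J^2}{3m}.$$

Its energy is also at least $eN+V_{-1}(d)+V_{-1}(N-d+2)\ge\mathcal E_0+V_{-1}(d)$. Hence $V_{-1}(d)\le4J^2/3m$.

Freezing the two links at −1 is the limit of adding a large increasing potential. By Lemma 1, it can only lower the mean heights. Any two adjacent links of the segment thus have mean height at most $e'(x)\le-1+2\varepsilon$.

For fixed d, both bounds pass to the limit $x\downarrow x_c$ by continuity. This proves part (c).

**Part (b).** By charge conjugation it suffices to treat the upper sign, for which $\kappa_+=x_c-x$. For the lower bound, apply Lemma 2 with x+κ a point of differentiability below $x_c$. Equation (19) gives $W_+(L)\ge\kappa(\varphi-\varepsilon)L-o(1)$. Now let $\kappa\uparrow\kappa_+$. The case $\kappa_+=0$ is trivial.

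For the upper bound, pin two charges around L+1 links that contain A. Inside, use the segment ground state at $x_c$, which carries the required flux by part (c). Outside, use the segment ground state at x with end heights 0.

Since h ≥ −1, evaluating the inner state at x instead of $x_c$ adds at most $\kappa_+$ per link. Lemma 3 and part (c) then bound the excitation energy by

$$\left[e(x_c)-e(x)+\kappa_+\right]L+C.$$

Equation (19) gives $e(x_c)-e(x)\le\varepsilon\kappa_+$, which proves Eq. (5). ∎

## IV. Partial Confinement in Dynamics

Equation (3) is an operator inequality, so it also constrains states far from equilibrium. Let an initial state have excitation energy W, which is conserved. Divide the ring into pairs of adjacent links. At each time t, choose A to consist of the pairs on which the mean field is reversed. At θ = π this gives

$$\sup_t\ \sum_{j\ \mathrm{odd}}\max\left\{0,\,-\langle E_j+E_{j+1}\rangle_t\right\}\le\frac W\delta . \tag{20}$$

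The meson quench of Ref. [9] starts from a state proportional to OΨ, where O creates a pair on one link. For any local O,

$$W\le\frac{\|[H,O]\|}{\|O\Psi\|}.$$

This is independent of N whenever the pair can be created with probability bounded away from zero. The total reversed flux then remains bounded at all times and for all system sizes. The charges cannot fly apart and leave an ever longer region of reversed field behind them.

At $\theta_c$ no bound of this form can hold, because Theorem 2 provides arbitrarily long strings at bounded energy.

A leading-order estimate, which is not part of our proofs, explains why the short chains of Ref. [9] looked deconfined. A heavy charge hops by two sites with amplitude $J^2/2m$. A pair can therefore release a kinetic energy of at most $4J^2/m$, and its separation is limited to

$$d_{\max}\simeq\frac{4J^2/m}{x_c}\simeq16\left(1+\frac gm\right).$$

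This length does not grow as J → 0, since the hopping and the residual tension are of the same order. It is about 20 sites for m = 4g and 24 sites for m = 2g. The corresponding simulations used 14 and 16 sites.

## V. Experimental Consideration

In the superlattice scheme of Refs. [8,9], the angle is set by a four-site periodic potential of strength χ = gθ/π. For a simulator that realizes Eq. (1), exact partial confinement requires $\chi=g+x_c$ rather than χ = g. No new ingredient is needed, only a change of calibration.

For the parameters J = g of Ref. [9], Eq. (4) gives the following rigorous intervals.

| Mass | Critical angle |
|---|---|
| m = 6g | $1.030\le\theta_c/\pi\le1.042$ |
| m = 4g | $1.031\le\theta_c/\pi\le1.069$ |

At m = 6g and θ = π, Eq. (5) places the tension of the nominally deconfined ordering between 0.029g and 0.042g. The estimate of Sec. IV suggests that a chain of several tens of sites could distinguish θ = π from $\theta=\theta_c$.

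## VI. Conclusion

We have shown that the spin-1 QLM confines both charge orderings at θ = ±π for every nonzero matter-gauge coupling. The cause is the unpaired electric-field level left by the truncation. For m ≥ 4J, exact partial confinement occurs at a shifted first-order transition, and we have bounded its position and both string tensions explicitly.

Three points remain open. The constant δ has the correct order at large mass but is not sharp. The existence of $\theta_c$ is not proved for m < 4J, although Theorem 1 applies there. Finally, at $\theta_c$ we have established deconfinement energetically, but have not proved ballistic propagation of the charges.

## Appendix: Location of the transition

Set $z=J^2/m^2\le1/16$ and m′ = m(1−3z/2). Define

$$\alpha=\frac{J^2}{2m'},\qquad\beta=\frac{J^2}{2m'+2g},$$

and let $\alpha_0,\beta_0$ be the same expressions with m in place of m′. Then

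$$\beta_0\le\alpha_0=\frac{mz}{2},\qquad 1\le\frac{\alpha}{\alpha_0},\ \frac{\beta}{\beta_0}\le1+\frac{5z}{3},\qquad m-m'\ge\frac{5\alpha}{2} .$$

Equation (4) is the statement $|x_c-\beta_0/2|\le1.2\,mz^2$.

**Lower bound on the energy.** We claim that, for x ≥ 0,

$$e(x)\ge\min\{-(\alpha+\beta)/2,\ -x-\alpha/2\}. \tag{A1}$$

Replace u by $\tilde u=u+x$, which takes the values 0, x and 2g+2x at heights −1, 0 and 1. We must show that the energy per link is at least

$$f=\min\{x-(\alpha+\beta)/2,\ -\alpha/2\}<0.$$

Suppose h′ arises from h by creating a pair on link j. For any a > 0,

$$-J\left(|h\rangle\langle h'|+\text{h.c.}\right)\ge-\frac{J^2}a|h\rangle\langle h|-a|h'\rangle\langle h'| .$$

Choose $a=2m'+2g\,\mathbb 1[h'_j=1]$ if the sites j−1 and j+2 are both empty, and a = m′ otherwise. This bounds H below by a diagonal operator, which we evaluate on an arbitrary configuration.

On a maximal run of r occupied sites, the terms −a sum to at least −m′r, apart from −2g for an isolated pair at height 1. That extra term is covered by $\tilde u(1)\ge2g$. Every link between two occupied sites thus contributes at least 0 > f, and every charge retains a mass m − m′.

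Each remaining link touches exactly one maximal run of empty sites. All links touching such a run have the same height b, and $\tilde u(b)\ge f+\alpha/2$. They contribute as follows.

- The two end links contribute $\tilde u(b)\ge f+\alpha/2$ each.
- The at most two inner links next to them contribute at least $\tilde u(b)-2\alpha\ge f-3\alpha/2$ each.
- Among the other links, an (even, odd) pair contributes (−α, 0) for b = −1, (x−β, x−α) for b = 0, and $(\tilde u(1),\tilde u(1)-\alpha)$ for b = 1. Each pair sums to at least 2f. A leftover link contributes at least f − α/2.

A run therefore falls short of f per link by at most 5α/2. This deficit is paid by the residual mass of the charge that follows the run. If there are no charges, all links pair up and there is no deficit. This proves Eq. (A1).

**Upper bounds on the energy.** Freeze the odd links at −1. The even links become independent two-level systems with splitting 2m+x. Their exact ground state gives, for x ≥ 0,

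$$e(x)\le-x-\frac{J^2}{2(2m+x)}\left(1-\frac z4\right). \tag{A2}$$

At x = 0 we use a second trial state. Put each even link independently in $c_e|0\rangle+s_e|1\rangle$. Put an odd link in $c_o|0\rangle+s_o|{-1}\rangle$ if both its neighbors are at 0, and in |0⟩ otherwise. Choose $s_e=J/(2m+2g)$, $s_o=J/2m$ and $c_{e,o}=(1-s_{e,o}^2)^{1/2}$.

The energy per two links is at most

$$-\beta_0\,(2c_ec_o^2-1)-\alpha_0\,c_e^4\,(2c_o-1).$$

Since $c_{e,o}\ge c_{e,o}^2\ge1-z/4$,

$$e(0)\le-(1-z)(\alpha_0+\beta_0)/2. \tag{A3}$$

**Bounds on $x_c$.** Recall that ε = 2z/5. Equation (19) gives $e(x_c)\ge e(0)-\varepsilon x_c$. Combining this with Eq. (A1) at 0 and Eq. (A2) at $x_c$ yields

$$(1-\varepsilon)x_c\le\frac{\alpha+\beta}2-\frac{J^2(1-z/4)}{2(2m+x_c)} .$$

Dropping the last term shows that $x_c\le0.57\,mz$. The subtracted term is then at least $(1-0.54z)\alpha_0/2$. Therefore

$$x_c\le\frac{\beta_0}2+\left(\frac56+0.135+0.228\right)mz^2\le\frac{\beta_0}2+1.2\,mz^2 .$$

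If $x_c\ge\beta/2$, the required lower bound is immediate. Otherwise Eq. (19) gives

$$e(\beta/2)\le e(0)+\varepsilon x_c-(1-2\varepsilon)(\beta/2-x_c).$$

Inserting Eq. (A1) on the left and Eq. (A3) on the right, we obtain

$$(1-\varepsilon)x_c\ge(1-z)\frac{\alpha_0+\beta_0}2-\frac\alpha2-\varepsilon\beta\ge\frac{\beta_0}2-\left(\frac12+\frac5{12}+0.23\right)mz^2 .$$

Since $x_c>0$, this gives $x_c\ge\beta_0/2-1.2\,mz^2$ and proves Eq. (4). ∎

## References

[1] K. G. Wilson, Phys. Rev. D **10**, 2445 (1974).

[2] S. Coleman, Ann. Phys. (N.Y.) **101**, 239 (1976).

[3] S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B **492**, 455 (1997).

[4] D. Banerjee *et al.*, Phys. Rev. Lett. **109**, 175302 (2012).

[5] F. M. Surace *et al.*, Phys. Rev. X **10**, 021041 (2020).

[6] Y. Cheng, S. Liu, W. Zheng, P. Zhang, and H. Zhai, PRX Quantum **3**, 040317 (2022); J. C. Halimeh, I. P. McCulloch, B. Yang, and P. Hauke, arXiv:2204.06570.

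[7] W.-Y. Zhang *et al.*, arXiv:2306.11794.

[8] J. Osborne, B. Yang, I. P. McCulloch, P. Hauke, and J. C. Halimeh, arXiv:2305.06368.

[9] Z. Tang, F. Zhu, Y.-F. Luo, W. Zheng, and L. Chen, *Partial confinement in a quantum-link simulator*, arXiv:2404.18095.

[10] T. V. Zache, M. Van Damme, J. C. Halimeh, P. Hauke, and D. Banerjee, arXiv:2104.00025.

[11] G. Rouxinol, T. Magorsch, J. J. Osborne, N. Brambilla, and J. C. Halimeh, arXiv:2603.12194.

[12] Y. Cheng and S. Liu, arXiv:2502.09697.

[13] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[14] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978); C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); R. Holley, Commun. Math. Phys. **36**, 227 (1974).

[15] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

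[16] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[17] C. Bachas, Phys. Rev. D **33**, 2723 (1986).

[18] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988).
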